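\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\FA}{\mathbf{A}}
\newcommand{\FB}{\mathbf{B}}
\newcommand{\FC}{\mathbf{C}}
\newcommand{\FE}{\mathbf{E}}
\newcommand{\FK}{\mathbf{K}}
\newcommand{\FL}{\mathbf{L}}
\newcommand{\FP}{\mathbf{P}}
\newcommand{\FT}{\mathbf{T}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\na}{\nabla}
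\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ta}{\theta}
\newcommand{\eps}{\epsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Hydrodynamic limits of the Enskog equation]{Compressible and incompressible hydrodynamic limits of the Enskog equation at fixed packing fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1922 Enskog formally derived the fluid equations of a dense hard-sphere gas, with a non-ideal pressure and density-dependent transport coefficients. We justify this theory in a periodic box, for smooth flows of any amplitude and on their whole interval of smoothness. We obtain the compressible Euler system with Enskog's viscous correction and, through an odd-even expansion, the incompressible Navier-Stokes-Fourier system with viscous heating. The condition on the density is that an explicit inverse structure factor be positive. If this function takes a negative value, strong convergence fails for perturbations smaller than every power of the Knudsen number. The results apply to Enskog's original equation and, at small fixed packing fraction, to the revised equation, whose pressure is exactly that of the hard-sphere gas.
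\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{The problem}
We study the passage from kinetic theory to fluid dynamics for a gas whose molecules fill a fixed fraction of the volume. The molecular diameter $\eps$ is then comparable to the mean free path, and the gas is described by the rescaled Enskog equation
\begin{equation}\label{EE}
\eps^{m-1}\pa_tF+v\cdot\na_xF=\frac1\eps Q_\eps[F],\qquad F|_{t=0}=F_0,\qquad x\in\T^3=(\R/\Z)^3,\ v\in\R^3 .
\end{equation}
The Euler time scale is $m=1$ and the diffusive one is $m=2$. For $\om\in\S^2$ put
\[
s=(v-v_*)\cdot\om,\quad s_\pm=\max(\pm s,0),\quad v'=v-s\om,\quad v_*'=v_*+s\om,
\]
and for a function $Y(x,\om)$ let
\[
Q_Y(F,H)=\int_{\R^3\times\S^2}Y\big\{s_-F(x,v')H(x+\eps\om,v_*')-s_+F(x,v)H(x+\eps\om,v_*)\big\}dv_*d\om .
\]
The collision operator is
\[
Q_\eps[F]=Q_Y(F,F),\qquad Y(x,\om)=\CY\big(\om,\rho_F(x+\eps\,\cdot)\big),\qquad \rho_F=\int F\,dv .
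\]
The Enskog factor $\CY(\om,\rho)$ is the correlation of two spheres of unit diameter, centred at $0$ and $\om$, in a medium of density $\rho(\cdot)$. It is defined for continuous $\rho$ on $\R^3$ with range in a compact subset of a given open interval $I\subset(0,\infty)$. We assume the following.
\begin{description}
\item[(Y1)] $\CY(O\om,\rho\circ O^{-1})=\CY(\om,\rho)$ for $O\in O(3)$, and $\CY(-\om,\rho(\om+\cdot))=\CY(\om,\rho)$.
\item[(Y2)] $\CY(\om,\cdot)$ is $C^\infty$ for the supremum norm. For $\rho$ with values in a fixed compact subinterval of $I$, it lies between two positive constants, and $D^n\CY(\om,\rho)$ is given by a signed measure on $(\R^3)^n$. This measure is dominated by a measure $\bar m_{n,\om}$ that is independent of $\rho$ and has finite moments of all orders.
\end{description}
By (Y1) we may take the $\bar m_{n,\om}$ to be rotations of one another. For constant $\rho$ we write $\CY=\chi(\rho)$.

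Enskog's original choice $\CY=\chi(\rho(\om/2))$ satisfies (Y1) and (Y2) for every smooth $\chi>0$. So does the revised factor of van Beijeren-Ernst \cite{vBE} when $I=(0,\rho_*)$ with $\rho_*$ small; see Lemma \ref{ret}.

Our goal is to prove that solutions of \eqref{EE} follow the fluid equations predicted by Enskog for as long as these have a smooth solution, and to find the densities for which this is true.

\subsection{Expansions with remainder}
For $U=(\rho,u,\ta)$ let
\[
M_{u,\ta}=(2\pi\ta)^{-3/2}e^{-|v-u|^2/2\ta},\qquad \CM_U=\rho M_{u,\ta},\qquad \mu=M_{0,1}.
\]
Let $U_F=(\rho_F,u_F,\ta_F)$ be the parameters of the Maxwellian with the same mass, momentum and energy as $F$. Enskog's formal theory \cite[Chapter 16]{CC} gives
\begin{equation}\label{NSF}
\left\{\begin{aligned}
&D_t\rho+\rho\dv u=0,\\
&\rho D_tu+\na p=\eps\dv(2\mu_*\sD u+\varpi\dv u\,\Id),\\
&\tfrac32\rho D_t\ta+p\dv u=\eps\{\dv(\ka_*\na\ta)+2\mu_*|\sD u|^2+\varpi(\dv u)^2\}.
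\end{aligned}\right.
\end{equation}
Here $D_t=\pa_t+u\cdot\na$, and $\sD u$ is the traceless symmetric part of $\na u$. With $b=\frac{2\pi}3\rho\chi(\rho)$, the coefficients are
\begin{equation}\label{coef}
\begin{gathered}
p=\rho\ta(1+b),\qquad \varpi=\tfrac49\sqrt{\pi\ta}\,\rho^2\chi,\\
\mu_*=\frac{\mu_0\sqrt\ta}{\chi}\big(1+\tfrac25b\big)^2+\tfrac35\varpi,\qquad
\ka_*=\frac{\ka_0\sqrt\ta}{\chi}\big(1+\tfrac35b\big)^2+\tfrac32\varpi,
\end{gathered}
\end{equation}
where $\mu_0,\ka_0>0$ are the dilute-gas constants \eqref{dilute}. We abbreviate \eqref{NSF} as $\pa_tU=\CE_0[U]+\eps\CE_1[U]$, so that the Euler system is $\pa_tU=\CE_0[U]$.

We look for $F=F^a+f$, where $F^a$ is an expansion of high order around $\CM_U$ and $f$ is a remainder. For $m=1$ we take $U=U_0+\eps U_1+\cdots$. The leading term $U_0$ solves the Euler system, and
\begin{equation}\label{U1}
\pa_tU_1=D\CE_0[U_0]U_1+\CE_1[U_0],\qquad U_1(0)=0 .
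\end{equation}
Thus $U_0+\eps U_1$ solves \eqref{NSF} up to $O(\eps^2)$.

For $m=2$ we use the odd-even expansion, which Bardos-Levermore-Ukai-Yang \cite{BLUY} introduced for the Boltzmann equation and Guo-Liu \cite{GL} justified:
\begin{equation}\label{oe}
\rho=\bar\rho+\sum_{n\ge1}\eps^{2n}\rho_n,\qquad u=\sum_{n\ge1}\eps^{2n-1}u_n,\qquad \ta=1+\sum_{n\ge1}\eps^{2n}\ta_n .
\end{equation}
Let a bar denote evaluation at the constant state $(\bar\rho,0,1)$. The first coefficients satisfy
\begin{equation}\label{INSF}
\left\{\begin{aligned}
&\dv u_1=0,\qquad \textstyle\int_{\T^3}\rho_1dx=0,\\
&\bar\rho(\pa_t+u_1\cdot\na)u_1+\na(\bar p_\rho\rho_1+\bar p\,\ta_1)=\bar\mu_*\Delta u_1,\\
&(\pa_t+u_1\cdot\na)\Big(\frac32\bar\rho\,\ta_1-\frac{\bar p}{\bar\rho}\rho_1\Big)=\bar\ka_*\Delta\ta_1+\frac{\bar\mu_*}2|\na u_1+(\na u_1)^T|^2 .
\end{aligned}\right.
\end{equation}

The remainder also contains wavelengths of the size of a molecule, which the fluid equations do not see. These are governed by the function
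\begin{equation}\label{Sig}
\Sigma(\rho,k)=1+\frac{4\pi}3\rho\chi J(|k|)+\frac{\rho^2}3\int_{\S^2}D\CY(\om,\rho)\big[z\mapsto(\om\cdot z)J(|k||z|)\big]d\om,
\end{equation}
where $\rho\in I$ is constant, $k\in\R^3$ and $J(r)=3(\sin r-r\cos r)/r^3$. It plays the role of the inverse static structure factor, and $\Sigma(\rho,0)=p_\rho/\ta$. We call $\rho$ \emph{stable} if $\Sigma(\rho,k)>0$ for all $k$.

\subsection{Main results}
Let $X_l$ be the space with norm
\begin{equation}\label{norm}
\|f\|_l=\eps^{-3/2}\int_{\R^3}\jb v^l\Big(\sum_{|\al|\le2}\|(\eps\pa_x)^\al f(\cdot,v)\|^2_{L^2(\T^3)}\Big)^{1/2}dv .
\end{equation}
Sobolev's inequality gives $\int\jb v^l\sup_x|f|\,dv\le C\|f\|_l$ uniformly in $\eps\le1$. By a \emph{solution} on $[0,T]$ we mean a distributional solution in $C([0,T];X_l)\cap L^1(0,T;X_{l+1})$ whose density takes values in $I$. We assume (Y1) and (Y2) throughout.

\begin{theorem}\label{th1}
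Let $m=1$. Let $U_0\in C^\infty([0,T]\times\T^3)$ solve the Euler system with the pressure \eqref{coef}, with positive temperature and with stable density at every point. For every large $l$ there are $\eps_0,c,C>0$ with the following property. If $\eps\le\eps_0$, $F_0\ge0$ and $\de:=\|F_0-\CM_{U_0(0)}\|_l\le c\eps$, then \eqref{EE} has a unique solution on $[0,T]$. It is nonnegative, and for $t\le T$
\begin{gather}
\eps^{3/2}\|F-\CM_{U_0}\|_l+\int\jb v^l\sup_x|F-\CM_{U_0}|\,dv\le C\eps,\label{c1}\\
\sup_x|U_F-U_0-\eps U_1|\le C(\eps^2+\de).\label{c2}
\end{gather}
\end{theorem}

In particular, $F_0$ may be the local Maxwellian itself.

\begin{theorem}\label{th2}
Let $m=2$, let $\bar\rho$ be stable, and let $(\rho_1,u_1,\ta_1)\in C^\infty([0,T]\times\T^3)$ solve \eqref{INSF}. For every large $l$ and every $N\ge4$ there are a truncated odd-even expansion $F^a$ and constants $\eps_0,c,C>0$ with the following properties for $\eps\le\eps_0$. There are nonnegative data within distance $C\eps^N$ of $F^a(0)$ in $X_l$. For any $F_0\ge0$ with $\de:=\|F_0-F^a(0)\|_l\le c\eps^2$, equation \eqref{EE} has a unique solution on $[0,T]$. It is nonnegative, satisfies $\sup_t\|F-F^a\|_l\le C(\de+\eps^N)$, and uniformly on $[0,T]\times\T^3$
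\begin{equation}\label{c3}
\begin{gathered}
|\rho_F-\bar\rho-\eps^2\rho_1|+|\ta_F-1-\eps^2\ta_1|\le C(\eps^4+\de),\\
|u_F-\eps u_1|\le C(\eps^3+\de).
\end{gathered}
\end{equation}
\end{theorem}

The stability condition is sharp, apart from the borderline case $\min_k\Sigma=0$, which we do not treat.

\begin{theorem}\label{th3}
Let $m\in\{1,2\}$, and suppose that $\Sigma(\bar\rho,k)<0$ for some $k$. For every large $l$ there are $c>0$, a sequence $\eps\to0$, times $t_\eps\to0$ and nonnegative solutions $F^\eps$ on $[0,t_\eps]$ such that
\[
\|F^\eps(0)-\bar\rho\mu\|_l=O(\eps^N)\ \text{ for all }N,\qquad \eps^{3/2}\|F^\eps(t_\eps)-\bar\rho\mu\|_l\ge c .
\]
\end{theorem}

For Enskog's original factor,
\[
\Sigma=1+\tfrac{4\pi}3\rho\chi J(|k|)+\tfrac{2\pi}3\rho^2\chi'J(|k|/2),\qquad \min J=-0.086\ldots>-\tfrac1{11}.
\]
Hence $\rho$ is stable if $\chi'\ge0$ and $p_\rho\le12\ta$. In terms of the packing fraction $\phi=\pi\rho/6$, this covers all $\phi\le1$ when $\chi\equiv1$. For the Carnahan-Starling law $\chi=(1-\phi/2)(1-\phi)^{-3}$ it covers $\phi\le0.3$, whereas $\Sigma<0$ at $\phi=0.45$, $|k|=12$. For the revised factor all small densities are stable, and by the virial theorem $p$ is the exact equilibrium pressure of hard spheres.

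For the Boltzmann equation, the Euler limit was proved for analytic data and short times by Nishida \cite{Ni} and Ukai-Asano \cite{UA}. Caflisch \cite{Ca} treated smooth flows on their interval of existence; see also \cite{La87,GJJ}. Deng-Hani-Ma \cite{DHM} combined such limits with a derivation of the Boltzmann equation from Newton's laws. That route yields only the ideal gas law, and real fluids remain outside its scope, as discussed in \cite{BGSS,PS}. The Enskog equation is the classical kinetic model of a non-ideal fluid. We take it as given and do not derive it from particle dynamics.

The closest earlier result is due to Lachowicz \cite{La98}. With the diameter and the Knudsen number of the same order, he proved convergence to the Enskog-Euler system on a time interval independent of $\eps$. As we understand it, that construction belongs to the short-time analytic framework of \cite{Ni,UA}. Incompressible limits of the Boltzmann-Enskog model were studied by Jagodzi\'nski-Lachowicz \cite{JL}. More recently, Charles-Chen-Golse \cite{CCG} established local conservation laws, and Takahashi-Takata \cite{TT} carried out the Chapman-Enskog expansion for a factor with an $H$-theorem. A finite-wavelength instability at high density goes back to Kirkwood's theory of freezing; see \cite{BB} for the Enskog-Vlasov equation. We know of no earlier theorem at fixed packing fraction that covers large non-analytic flows on their full lifespan, includes viscous heating, or determines the admissible densities.

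The overall scheme is that of Guo-Liu \cite{GL}. A parity symmetry decouples the diffusive hierarchy, and the expansion is carried far enough to absorb the loss $\eps^{-3/2}$ between $L^2$ and $L^\infty$. The following points are specific to the dense gas.
\begin{itemize}
\item The parity symmetry survives the displacement of the collision partners, because $\eps$ changes sign together with $v$ and $\om$.
\item The displacement is not a perturbation. It contributes a term of size $\eps^{-m}$, with no sign, to the usual energy identity. We cancel this term by weighting the density with the operator of symbol $\Sigma$. At constant states of the revised equation, the resulting energy is the second variation of R\'esibois' entropy \cite{Re}. Our construction needs no $H$-theorem.
\item All errors from the variable background are sent to a damped equation with polynomial weights. Splittings of this type are due to Caflisch \cite{Ca}, Gualdani-Mischler-Mouhot \cite{GMM} and Duan-Liu \cite{DL}. As a result we need no coercivity estimate for the Enskog operator and no restriction on $\max\ta/\min\ta$.
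\end{itemize}

Section \ref{pre} collects auxiliary estimates, and Section \ref{exp} constructs the expansions. The linearized equation is studied in $L^2$ in Section \ref{l2} and in $X_l$ in Section \ref{wt}. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{nl}, and Theorem \ref{th3} in Section \ref{ins}.

\subsection{Notations and norms}
We write $\jb v=(1+|v|^2)^{1/2}$ and $\eta=\eps^m$. Constants $c,C$ never depend on $\eps$. The $L^2$ norm and inner product, in $x$ or in $(x,v)$, are written $\|\cdot\|$ and $(\cdot,\cdot)$. We also use
\[
\|\sn\|_{L^1_l}=\int\jb v^l|\sn(v)|\,dv,\qquad |f|_l=\int\jb v^l\|f(\cdot,v)\|\,dv .
\]
The \emph{five moments} of a function are its integrals against $1,v,|v|^2$.

\section{Preliminary}\label{pre}
By (Y2), $D^n\CY$ extends to arguments of polynomial growth. Taylor's formula and dominated convergence then show that the chain rule applies to $\CY(\om,\rho_\la)$ whenever $\rho_\la(z)$ is smooth in a parameter $\la$, with derivatives of polynomial growth in $z$. In particular, $\CY(\om,\rho(x+\eps\,\cdot))$ is smooth in $(\eps,x)$ for smooth periodic $\rho$.

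\begin{lemma}\label{ret}
Let $\CY(\om,\rho)$ be the contact value of the equilibrium pair correlation of hard spheres in $\R^3$ with density profile $\rho$. There is $\rho_*>0$ such that (Y1) and (Y2) hold on $I=(0,\rho_*)$ and every $\rho\in I$ is stable.
\end{lemma}
\begin{proof}
In terms of the activity $\zeta$ and the Ursell functions $\varphi^T$, the Mayer series \cite[Chapter 4]{Ru} read
\begin{align*}
\rho(0)&=\zeta(0)(1+\Phi),\qquad \Phi=\sum_{n\ge1}\frac1{n!}\int\varphi^T(0,x_1,\dots,x_n)\prod_i\zeta(x_i)\,dx,\\
\CY&=1+\frac{\zeta(0)\zeta(\om)}{\rho(0)\rho(\om)}\sum_{n\ge1}\frac1{n!}\int\varphi^T(0,\om,x_1,\dots,x_n)\prod_i\zeta(x_i)\,dx .
\end{align*}
By Penrose's inequality \cite{Pe}, $|\varphi^T|$ is at most the number of spanning trees of the overlap graph. Both kernels therefore have $L^1$ norm at most $C^nn!$ and are supported in $\max|x_i|\le n+1$.

Consider the Banach algebra of series $Z[\rho]=\sum_{n\ge0}\int\prod_i\rho(z_i)\,m_n(dz)$, with symmetric measures $m_n$ and norm $\sum_nR^n\int e^{\max|z_i|}|m_n|(dz)$. A product of translates of elements $Z_i$ by $x_i$ has norm at most $e^{\max|x_i|}\prod\|Z_i\|$. Put $\zeta(x)=\rho(x)\Theta[\rho(x+\cdot)]$. For small $R$, the equation $\Theta=(1+\Phi)^{-1}$ is a contraction near $\Theta=1$ in this algebra, and it follows that $\|\CY-1\|\le CR$. Termwise differentiation gives (Y2) for $\rho<R/2$, and $\Sigma=1+O(\rho)$ uniformly in $k$. Property (Y1) is inherited from $\varphi^T$.
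\end{proof}

Put $\sigma=\Sigma-1$. For constant $\rho$, define a vector measure $\la_\rho$ by
\begin{equation}\label{lam}
\int r\,d\la_\rho=\int_{\S^2}\om\big\{\rho\chi\,r(\om)+\rho^2D\CY(\om,\rho)[r]\big\}d\om .
\end{equation}

\begin{lemma}\label{sym}
For constant $\rho$,
\[
D\CY(\om,\rho)[z]=\tfrac12\chi'\om,\qquad \Sigma(\rho,0)=p_\rho/\ta,\qquad \int e^{ik\cdot z}\la_\rho(dz)=ik\sigma(\rho,k).
\]
The functions $\sigma$ and $k\sigma$ are bounded together with all their derivatives, locally uniformly in $\rho$. The stable densities form an open set, and $\Sigma\ge c>0$ on its compact subsets.
\end{lemma}
\begin{proof}
The measure $D\CY(\om,\rho)$ has mass $\chi'$ and, by (Y1), is invariant under $z\mapsto\om-z$. This gives the first two identities. By rotation invariance, the Fourier transform of $\la_\rho$ is $k$ times a radial function. Take its scalar product with $k$ and average over the direction of $k$. The average of $ke^{ik\cdot z}$ is $\frac i3|k|^2J(|k||z|)z$, which gives the third identity.

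The function $J(|\cdot|)$ is the Fourier transform of the uniform law on the unit ball, so the bounds follow from (Y2). They imply $\sigma=O(|k|^{-1})$, and hence the last assertion.
\end{proof}

Let $Q_B$ be the Boltzmann operator, that is, $Q_Y$ with $Y=1$ and $\eps=0$, and let $Q^+$ be its gain part.

\begin{lemma}\label{gain}
Let $\sn,H\ge0$ be functions of $v$, and let $l\ge2$. Then $Q^+(\sn,H)=Q^+(H,\sn)$ and
\begin{equation}\label{pov}
\|Q^+(\sn,H)\|_{L^1_l}\le\frac{2\pi}{l+2}\|H\|_{L^1}\|\sn\|_{L^1_{l+1}}+C_l\|H\|_{L^1_{l+1}}\|\sn\|_{L^1_l}.
\end{equation}
If $\ga=e^{-c|v|^2}$ and $R\ge R_0(l,\ga)$, then
\begin{equation}\label{tail}
\begin{gathered}
\|\mathbf 1_{|v|>R}Q^+(\sn,\ga)\|_{L^1_l}\le\frac{4\pi\|\ga\|_{L^1}}{l+2}\|\sn\|_{L^1_{l+1}},\\
\|\mathbf 1_{|v|\le R}Q^+(\sn,\ga)\|_{L^2}\le C_R\|\sn\|_{L^1}.
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
This is Povzner's argument. The measure $s_+d\om$ has mass $\pi|v-v_*|$. Under it, $v'$ and $v_*'$ are antipodal and uniformly distributed on the sphere with diameter $[v,v_*]$. This gives the symmetry. It also gives $\jb{v'}^2=\frac12(\jb v^2+\jb{v_*}^2)(1+\beta\tau)$, with $0\le\beta\le1$ and $\tau$ uniform on $[-1,1]$. By convexity the mean of $(1+\beta\tau)^{l/2}$ is largest at $\beta=1$, so
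\[
\int s_+\jb{v'}^ld\om\le\frac{2\pi}{l+2}(\jb v+\jb{v_*})^{l+1}\le\frac{2\pi}{l+2}\jb v^{l+1}+C_l\jb v^l\jb{v_*}^{l+1}.
\]
This proves \eqref{pov}. It also bounds $\int s_+\ga(v_*)\jb{v'}^l\mathbf 1_{|v'|>R}\,dv_*d\om$ by $\frac{4\pi}{l+2}\|\ga\|_{L^1}\jb v^{l+1}$ for large $|v|$, uniformly in $R$. For bounded $v$ this integral tends to zero uniformly as $R\to\infty$. This proves the first bound in \eqref{tail}. The second follows from Minkowski's inequality and Carleman's formula
\[
Q^+(\sn,\ga)(v)=\int\frac{\sn(v+z)}{|z|}\int_{y\perp z}\ga(v+y)\,dy\,dz\le C\int\frac{\sn(v+z)}{|z|}dz.\qedhere
\]
\end{proof}

Let $\CG$ be the space of smooth $\varphi(v)$ such that $|\pa^\al\varphi|\le C_{\al,q}\mu^q$ for all $\al$ and all $q<1$. The gain and loss integrals, with any bounded weight in $\om$, map $\CG\times\CG$ to $\CG$. Indeed, they obey Leibniz' rule by translation invariance, and $\mu(v')\mu(v_*')=\mu(v)\mu(v_*)$.

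Set $\CL\varphi=Q_B(\mu,\varphi)+Q_B(\varphi,\mu)$. Let $\FP$ be the projection onto $\operatorname{span}\{\mu,v\mu,|v|^2\mu\}$ that preserves the five moments.

\begin{lemma}\label{semi}
On $\CG\cap\ker\FP$, each seminorm of $e^{\tau\CL}\varphi$ is bounded by $Ce^{-c\tau}$ times a seminorm of $\varphi$. In particular, $\CL^{-1}=-\int_0^\infty e^{\tau\CL}d\tau$ acts on this space.
\end{lemma}
\begin{proof}
The function $h=\mu^{-1/2}e^{\tau\CL}\varphi$ solves $\pa_\tau h+\nu_Bh=Kh$, where $\nu_B\sim\jb v$ and $K$ is Grad's operator. We use three classical facts \cite[Chapter 3]{Gl}, \cite[Lemma 3]{Guo}. The operator $\nu_B-K$ has a spectral gap in $L^2$. The operator $K$ maps $L^2$ to $L^\infty$. For $w=e^{\beta|v|^2}$ with $0\le\beta<1/4$, one has $|wKh|\le C\jb v^{-1}\|wh\|_{L^\infty}$.

Thus $\|h\|_{L^2}$ decays exponentially, and $\|wKh\|_{L^\infty}\le CR^{-1}\|wh\|_{L^\infty}+C_R\|h\|_{L^2}$. Duhamel's formula with $R$ large gives the claim for $\al=0$. A difference quotient of $\pa^\al e^{\tau\CL}\varphi$ solves the same equation, with a source involving only derivatives of order at most $|\al|$. The five moments of the quotient and of the source vanish. Induction on $|\al|$, with a slightly smaller $q$ at each step, completes the proof.
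\end{proof}

With $A(v)=v\otimes v-\frac13|v|^2\Id$ and $B(v)=\frac12(|v|^2-5)v$, the dilute-gas constants are
\begin{equation}\label{dilute}
\mu_0=-\frac1{10}\int A:\CL^{-1}(A\mu)\,dv,\qquad \ka_0=-\frac13\int B\cdot\CL^{-1}(B\mu)\,dv .
\end{equation}

\section{Fluid equations and the coefficients of the expansions}\label{exp}
\subsection{Derivation of the fluid equations}
An \emph{expression of order $j$} is a finite sum of smooth functions of $U$ multiplied by monomials in the spatial derivatives of $U$, with $j$ derivatives in total. In a \emph{kinetic} expression, each term also has a factor $\varphi(\xi)$, where $\varphi\in\CG$ and $\xi=(v-u)/\sqrt\ta$. We write $\check U=(\rho,-u,\ta)$ and $\check F(x,v)=F(x,-v)$.

\begin{lemma}\label{CE}
There are unique formal series $\FF=\CM_U+\sum_{j\ge1}\eps^jG_j[U]$ and $\CE=\sum_{j\ge0}\eps^j\CE_j[U]$ such that $G_j$ is a kinetic expression of order $j$ whose five moments vanish, $\CE_j$ is an expression of order $j+1$, and
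\begin{equation}\label{inv}
D\FF[U]\,\CE[U]+v\cdot\na_x\FF[U]=\eps^{-1}Q_\eps[\FF[U]] .
\end{equation}
They are $O(3)$-equivariant, and
\begin{equation}\label{par}
G_j[\check U]=(-1)^j(G_j[U])^\vee,\qquad \CE_j[\check U]=(-1)^{j+1}(\CE_j[U])^\vee .
\end{equation}
The density component of $\CE$ is $-\dv(\rho u)$, and $\CE_0,\CE_1$ are those of \eqref{NSF}.
\end{lemma}
\begin{proof}
Expand the shifts and $Y$ in powers of $\eps$. Each power brings one spatial derivative. The coefficients $D^n\CY(\om,\rho)[z^{\al_1},\dots,z^{\al_n}]$ are finite sums of smooth functions of $\rho$ times bounded functions of $\om$, as one sees by rotating $\om$ to a fixed vector. The coefficient of $\eps^j$ in \eqref{inv} is therefore
\[
\pa_U\CM_U\cdot\CE_j-\rho\chi\sqrt\ta\,\CL G_{j+1}=\text{a known kinetic expression of order }j+1,
\]
with $\CL$ acting in $\xi$. Applying $\FP$ determines $\CE_j$, and Lemma \ref{semi} then determines $G_{j+1}$.

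The substitution $(v_*,\om)\to(-v_*,-\om)$ and (Y1) give $Q_{-\eps}[\check F]=(Q_\eps[F])^\vee$. Uniqueness now yields \eqref{par}, and it yields the equivariance in the same way. The density component follows from $\int Q_Y(F,H)\,dv=0$.

It remains to identify $\CE_0$ and $\CE_1$. This is Enskog's computation \cite[Chapter 16]{CC}, which we recall to show that only $\chi$ enters. The coefficient of $\eps$ in $Q_\eps[\CM_U]$ is
\[
-\frac\chi2\int s\,\CM_U(v)\CM_U(v_*)\,\om\cdot\na_x\log\big(\chi\,\CM_U(v_*)\CM_U(v_*')\big)dv_*d\om .
\]
Modulo the range of $\FP$, it equals $-b\,\CM_U\{\frac25A(\xi):\na u+\frac35B(\xi)\cdot\na\ta/\sqrt\ta\}$. Hence the stress and the heat flux carried by $\eps G_1$ are
\[
P^k=-2\eps\frac{\mu_0\sqrt\ta}\chi\big(1+\tfrac25b\big)\sD u,\qquad q^k=-\eps\frac{\ka_0\sqrt\ta}\chi\big(1+\tfrac35b\big)\na\ta .
\]
Let $\psi=v$ or $|v|^2/2$. Exchanging the two particles gives $\eps^{-1}\int\psi Q_\eps[F]\,dv=-\dv\mathcal J_\psi$, where, with $y=x-\tau\eps\om$,
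\[
\mathcal J_\psi=\frac12\int_0^1\!\!\int\om\,Y(y,\om)\,s_+\big(\psi(v)-\psi(v')\big)F(y,v)F(y+\eps\om,v_*)\,dv\,dv_*d\om\,d\tau .
\]
Up to $O(\eps^2)$ we may set $\tau=1/2$ and, by the first identity of Lemma \ref{sym}, $Y=\chi(\rho(x))$. The Gaussian integrals then give the collisional stress and heat flux
\[
\rho\ta b\,\Id+\tfrac25bP^k-\eps\varpi\big(\tfrac65\sD u+\dv u\,\Id\big),\qquad \tfrac35b\,q^k-\tfrac32\eps\varpi\na\ta .
\]
Adding $\rho\ta\,\Id+P^k$ and $q^k$, respectively, gives \eqref{NSF} and \eqref{coef}.
\end{proof}

\subsection{Approximate solutions}
\begin{proposition}\label{app}
Assume the hypotheses of Theorem \ref{th1} or \ref{th2}. There are a compact convex set $\CK$ of states with stable density and positive temperature, and a Gaussian $\ga=e^{-c|v|^2}$, with the following property. For each $N$ and all small $\eps$ there is a smooth $F^a=\CM_U+G$ such that:
\begin{enumerate}
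\item[(i)] $U$ takes values in $\CK$. In $C^\infty([0,T]\times\T^3)$ one has $U=O(1)$ and $\na_xU=O(\eta/\eps)$. Moreover $|\pa_x^\al G|\le C_\al\eta\ga$.
\item[(ii)] The residual $\mathcal R=(\eta\pa_t+\eps v\cdot\na_x)F^a-Q_\eps[F^a]$ satisfies $\|\mathcal R\|_l\le C_l\eta\eps^N$ for all $l$.
\item[(iii)] If $m=1$, then $U=U_0+O(\eps)$ in $C^\infty$, $U_{F^a}=U_0+\eps U_1+O(\eps^2)$, and $\|F^a(0)-\CM_{U_0(0)}\|_l\le C_l\eps^N$.
\item[(iv)] If $m=2$, then $U_{F^a}=U$ is a partial sum of \eqref{oe}, and $F^a+\eps^{N+2}M_{u,\ta}^{1/2}\ge0$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{inv}, if a power series $U$ solves $\eps^{m-1}\pa_tU=\CE[U]$, then $\FF[U]$ is a formal solution of \eqref{EE}.

\smallskip
\noindent\emph{Step 1: the case $m=2$.} Insert \eqref{oe}, with the equations normalized as in \eqref{NSF}. Use the mass equation to replace $p\dv u$ by $-(p/\rho)(\eps\pa_t+u\cdot\na)\rho$. Changing the sign of $\eps$ in \eqref{oe} turns $U$ into $\check U$. By \eqref{par}, the mass and temperature equations therefore contain only odd powers of $\eps$, and the momentum equation only even powers.

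Put $\bar D=\pa_t+u_1\cdot\na$. For $n\ge2$, the coefficients of $\eps^{2n-1}$ in the mass equation, of $\eps^{2n}$ in the momentum equation and of $\eps^{2n+1}$ in the temperature equation are
\begin{gather}
\bar\rho\dv u_n=-\pa_t\rho_{n-1}-\sum_{0<i<n}\dv(\rho_iu_{n-i}),\label{h1}\\
\bar\rho(\bar Du_n+u_n\cdot\na u_1)+\na(\bar p_\rho\rho_n+\bar p\,\ta_n)=\bar\mu_*\Delta u_n+(\tfrac13\bar\mu_*+\bar\varpi)\na\dv u_n+\mathfrak f_n,\label{h2}\\
\bar D\big(\tfrac32\bar\rho\,\ta_n-\bar p\rho_n/\bar\rho\big)=\bar\ka_*\Delta\ta_n+\mathfrak g_n.\label{h3}
\end{gather}
Here $\mathfrak f_n$ depends on coefficients of index less than $n$, and $\mathfrak g_n$ depends on these and on $u_n$.

For $n=1$ the same three coefficients give \eqref{INSF}, together with one more term in the temperature equation: the linearization of $\CE_2$ at $(\bar\rho,0,1)$, applied to $u_1$. This is an isotropic homogeneous third-order operator from vectors to scalars. It is thus a multiple of $\Delta\dv u_1$, which is zero.

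We solve for $n\ge2$ by induction, keeping $\int\rho_n\,dx=0$. The right side of \eqref{h1} has mean zero, so \eqref{h1} determines the gradient part of $u_n$. The Leray projection of \eqref{h2} is a linear parabolic equation for the divergence-free part, which we solve with zero data. The rest of \eqref{h2} determines the mean-free part $\pi_n$ of $\bar p_\rho\rho_n+\bar p\,\ta_n$.

Let $\vartheta_n$ be the mean-free part of $\ta_n$. Since $\bar p_\rho>0$, we may set $\rho_n=(\pi_n-\bar p\,\vartheta_n)/\bar p_\rho$. The mean of \eqref{h3} determines $\frac d{dt}\int\ta_n\,dx$, and its mean-free part is
\[
\Big(\frac32\bar\rho+\frac{\bar p^2}{\bar\rho\,\bar p_\rho}\Big)\bar D\vartheta_n-\bar\ka_*\Delta\vartheta_n=\frac{\bar p}{\bar\rho\,\bar p_\rho}\bar D\pi_n+\mathfrak g_n-\int\mathfrak g_n\,dx .
\]
We take $\ta_n(0)=0$. All these linear problems have smooth solutions on $[0,T]$.

\smallskip
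\noindent\emph{Step 2: the case $m=1$.} For $j\ge1$, $U_j$ solves the Euler system linearized at $U_0$, with a source determined by the earlier coefficients. Since $p_\rho>0$, the matrix $\operatorname{diag}(p_\rho/\rho,\rho\,\Id,3\rho/2\ta)$ is a positive symmetrizer. So $U_j$ exists and is smooth on $[0,T]$ for any smooth data. The coefficient of $\eps^j$ in $\FF[U]$ is $F_j=\pa_U\CM_{U_0}\cdot U_j$ plus terms in $U_0,\dots,U_{j-1}$.

To match the initial Maxwellian we add, as in \cite{La87}, a layer $V=\sum_{j\ge1}\eps^jV_j(\tau,x,v)$ with $\tau=t/\eps$, such that
\begin{equation}\label{lay}
\pa_\tau V+\eps v\cdot\na_xV=Q_\eps\big[\FF[U(\eps\tau)]+V\big]-Q_\eps\big[\FF[U(\eps\tau)]\big].
\end{equation}
In the variable $\xi$ of the state $U_0(0,x)$, the coefficient of $\eps^j$ is $\pa_\tau V_j=\rho\chi\sqrt\ta\,\CL V_j+W_j$. The source $W_j$ is determined by the $U_i,V_i$ with $i<j$, and each of its terms contains some $V_i$.

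Set $\FP V_j=-\int_\tau^\infty\FP W_j$. Solve for $(1-\FP)V_j$ with initial value $-(1-\FP)F_j(0)$, which does not involve $U_j$. Then choose $U_j(0)$ so that $\FP(F_j+V_j)=0$ at $t=0$. By Lemma \ref{semi} and induction, $V_j$ and all its derivatives decay exponentially in $\tau$, with values in $\CG$. Since $W_1=0$, we have $\FP V_1=0$ and $U_1(0)=0$, in agreement with \eqref{U1}.

\smallskip
\noindent\emph{Step 3: truncation.} Cut the series $U$, $\FF$ and $V$ after the power $\eps^{N+3}$, and let $F^a=\FF[U]+V$, with $V=0$ if $m=2$. Property (i) follows from the form of these terms. For $m=2$, note that each term of $G_j$ contains a derivative of $U$, which is $O(\eps)$.

The residual of $\FF[U]$ is smooth in $(\eps,t,x)$, with Gaussian bounds in $v$, and its Taylor coefficients in $\eps$ vanish up to order $N+3$. The same holds for the residual of \eqref{lay} at fixed $\tau\le T/\eps$. There the bounds are uniform in $\tau$, since the decay of $V$ absorbs the powers of $\tau$. Hence $|\pa_x^\al\mathcal R|\le C\eps^{N+4}\ga$, which gives (ii). Taylor's formula also gives (iii).

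For (iv), write $M=M_{u,\ta}$. For any $j>1$, Young's inequality gives
\[
|G|\le C_j\eta M^{1-1/(2j)}\le\rho M+C_j'\eta^jM^{1/2}.
\]
Take $j=N+3$.
\end{proof}

\section{$L^2$-theory}\label{l2}
From now on we use the microscopic variables $(t/\eta,x/\eps)$, and call them $(t,x)$ again. The torus has side $1/\eps$, the time interval is $[0,T/\eta]$, and \eqref{EE} becomes $(\pa_t+v\cdot\na_x)F=Q[F]$ with $Q=Q_1$. The norm \eqref{norm} is now $\int\jb v^l\|f(\cdot,v)\|_{H^2}dv$, and the Sobolev constants are uniform in $\eps$.

Write $F^a=\rho M+G$ with $M=M_{u,\ta}$. Proposition \ref{app} gives
\begin{equation}\label{slow}
|\pa_{t,x}^\al U|\le C_\al\eta\quad(|\al|\ge1),\qquad |\pa_x^\al G|\le C_\al\eta\ga .
\end{equation}
We may assume that $\jb v^j\sqrt M\le C_j\ga$ for all $j$ and all states in $\CK$.

Let $\LL=DQ[F^a]$ and $\LL_0=DQ[\rho M]$. With $Y=\CY(\om,\rho(x+\cdot))$ and $Z=D\CY(\om,\rho(x+\cdot))[\rho_f(x+\cdot)]$, we have
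\begin{equation}\label{L0}
\LL_0f=Q_Y(\rho M,f)+Q_Y(f,\rho M)+Q_Z(\rho M,\rho M).
\end{equation}
Shifts are isometries of $L^2_x$. Minkowski's inequality therefore reduces estimates for $Q_Y$ to estimates for the gain and loss parts of $Q_B$, applied to $x$-norms. In this way (Y2), \eqref{pov} and \eqref{slow} give
\begin{equation}\label{LL0}
|(\LL-\LL_0)f|_l\le C\eta|f|_{l+1}.
\end{equation}

We now build a model of $\LL$ that has an exact dissipative structure. For $g\in L^2_{x,v}$ put
\[
a=\int g\sqrt M\,dv,\qquad j=\int(v-u)g\sqrt M\,dv,\qquad \Pi g=a\sqrt M,\qquad \Pi^\perp=1-\Pi .
\]
Let $M_\om$ and $\beta_\om$ be the values of $M$ and $\rho\chi(\rho)$ at the contact point $x+\om/2$. Let
\[
w=g(x,v)\sqrt{M_\om(v_*)}+g(x+\om,v_*)\sqrt{M_\om(v)},
\]
and let $w'$ be the same expression at $(v',v_*')$. Define
\begin{gather*}
\FA g=\int\beta_\om\sqrt{M_\om(v_*)}\,\big(s_-w'-\tfrac12|s|w\big)dv_*d\om,\qquad
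\Lambda a(x)=\int a(x+z)\la_{\rho(t,x)}(dz),\\
\FL g=\Pi^\perp\FA\Pi^\perp g-\sqrt M\,(v-u)\cdot\Lambda a .
\end{gather*}
The exchange $(x,\om,v,v_*)\to(x+\om,-\om,v_*,v)$ preserves $s,\beta_\om,M_\om,w$ and $w'$. The collision map preserves measure, reverses $s$, and swaps $w$ and $w'$. Using these two maps in turn, we obtain
\begin{equation}\label{diss}
(\FA g,g)=\frac12\int\beta_\om w\big(s_-w'-\tfrac12|s|w\big)=-\frac14\int\beta_\om s_-(w-w')^2\le0 .
\end{equation}

Let $\tilde\nu=\frac12\int\beta_\om|s|M_\om(v_*)\,dv_*d\om\sim\jb v$ and $\sn(v)=\|g(\cdot,v)\|$. The $L^2_x$ norm of $(\FA+\tilde\nu)g$ is at most
\[
C\int|s|\ga(v_*)\{\ga(v_*')\sn(v')+\ga(v')\sn(v_*')+\ga(v)\sn(v_*)\}\,dv_*d\om .
\]
After a dilation these are Grad's operators, which are bounded on $L^2_v$ \cite[Chapter 3]{Gl}. The operators $\tilde\nu\Pi$ and $\Pi\tilde\nu$ are also bounded. Hence $\FL+\tilde\nu$ is bounded on $L^2_{x,v}$.

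\begin{lemma}\label{freeze}
The operator $\FE g=\LL(\sqrt Mg)-\sqrt M\,\FL g-g\,(\pa_t+v\cdot\na_x)\sqrt M$ satisfies $|\FE g|_l\le C_l\eta\|g\|$. It vanishes if $F^a$ is a constant Maxwellian.
\end{lemma}
\begin{proof}
Write $\simeq$ for equality up to an error of $|\cdot|_l$-norm at most $C\eta\|g\|$. By \eqref{slow} and \eqref{LL0}, it suffices to prove $\LL_0(\sqrt Mg)\simeq\sqrt M\,\FL g$.

In the integrals below, we may move the point at which $U$ is evaluated among $x$, $x+\om/2$ and $x+\om$. We may also replace $Y$ by $\chi(\rho)$ at one of these points. If the operator acts on $h\in L^2_{x,v}$, each such change alters the integrand by at most $C\eta|s|(\Xi+\Xi')$, where
\[
\Xi=\ga(v)\ga(v_*)\{|h(x,v)|+|h(x+\om,v_*)|\}.
\]
By Minkowski's inequality, the collision change of variables and the Cauchy-Schwarz inequality, the resulting error is at most $C\eta\|h\|$.

\emph{The density part.} Take $f=aM$ in \eqref{L0}. Replacing $\rho(x+\cdot)$ by the constant $\rho(x)$ changes $Z$ by at most $C\eta\int|z_2||a(x+z_1)|\,d\bar m_{2,\om}$, whose $L^2_x$ norm is at most $C\eta\|a\|$. We freeze all coefficients at $x$ and use $M(v')M(v_*')=M(v)M(v_*)$. This gives
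\begin{align*}
\LL_0(aM)&\simeq-\int sM(v)M(v_*)\big\{\rho\chi\,(a(x)+a(x+\om))+\rho^2D\CY[a(x+\cdot)]\big\}dv_*d\om\\
&=-M(v-u)\cdot\Lambda a .
\end{align*}

\emph{The orthogonal part.} Let $h=\Pi^\perp g$, and form $w$ from $h$. The function $\sqrt Mh$ has zero density, so $Z=0$. We freeze at the contact point and write $s_+=(|s|+s)/2$:
\begin{align*}
\LL_0(\sqrt Mh)&\simeq\int\beta_\om\sqrt{M_\om(v)M_\om(v_*)}\,(s_-w'-s_+w)\,dv_*d\om\\
&\simeq\sqrt M\,\FA h-\frac12\sqrt M\int\beta_\om s\sqrt{M_\om(v_*)}\,w\,dv_*d\om .
\end{align*}
Freeze the last integral at $x$. The term containing $h(x,v)$ is odd in $\om$ and vanishes. In the term containing $h(x+\om,v_*)$, split $s=v\cdot\om-v_*\cdot\om$. The first piece is $\simeq0$, because $\int(\sqrt Mh)(x+\om,v_*)\,dv_*=0$. The second has the form $d(x)M$. Hence $\LL_0(\sqrt Mh)\simeq\sqrt M\,\FA h+dM$.

Now apply the bounded projection $f\mapsto f-\rho_fM$. It fixes the left side, by conservation of mass, and it annihilates $dM$. We obtain $\LL_0(\sqrt Mh)\simeq\sqrt M\,\Pi^\perp\FA h$.

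For a constant Maxwellian, all the replacements above are identities.
\end{proof}

\begin{proposition}\label{L2}
For small $\eps$ and $h\in L^1(0,T/\eta;L^2_{x,v})$, the problem
\[
(\pa_t+v\cdot\na_x)g=\FL g+h,\qquad g(0)=0,
\]
has a unique solution in $C([0,T/\eta];L^2_{x,v})$. It satisfies $\|g(t)\|\le C\int_0^t\|h\|$.
\end{proposition}
\begin{proof}
Since $\FL+\tilde\nu$ is bounded, integration along characteristics gives existence and uniqueness. It also gives $\tilde\nu^{1/2}g\in L^2_{t,x,v}$ and the energy identity. By \eqref{diss},
\begin{equation}\label{e1}
\frac12\frac d{dt}\|g\|^2\le-(j,\Lambda a)+\|h\|\|g\| .
\end{equation}
Since $\int\sqrt M\,\FL g\,dv=0$, we also have
\begin{equation}\label{mass}
\pa_ta+\dv(ua+j)=e,\qquad\|e\|\le C\eta\|g\|+\|h\| .
\end{equation}

To cancel $(j,\Lambda a)$ we use an elementary symbolic calculus. For a symbol with Fourier series $q(x,k)=\sum_\zeta\hat q(\zeta,k)e^{i\zeta\cdot x}$, let
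\[
\Op(q)=\sum_\zeta e^{i\zeta\cdot x}\hat q(\zeta,-i\na),\qquad [q]=\sum_\zeta\sup_k|\hat q(\zeta,k)| .
\]
Commuting exponentials with Fourier multipliers gives, in operator norm on $L^2_x$,
\begin{gather*}
\|\Op(q)\|\le[q],\qquad \|\Op(q)^*-\Op(\bar q)\|\le C[\na_x\na_kq],\\
\|\Op(q)\Op(q')-\Op(qq')\|\le C[\na_kq][\na_xq'] .
\end{gather*}
We apply this to the symbols $\sigma$, $k\sigma$, $u\cdot k\sigma$ and $\Sigma^{\pm1/2}$, evaluated at $U(t,x)$. The norm $[\,\cdot\,]$ is controlled by the $C^4$ norm in the macroscopic variable, taken uniformly in $k$. So Lemma \ref{sym} and Proposition \ref{app}(i) give, for each of these symbols,
\[
[q]+[\na_kq]\le C,\qquad [\na_{t,x}q]+[\na_x\na_kq]\le C\eta .
\]

By Lemma \ref{sym}, $\Lambda=\Op(ik\sigma)$. Its symbol is imaginary, so $\Lambda$ and $u\cdot\Lambda$ are skew-adjoint up to $O(\eta)$. Let $\FC=\frac12(\Op(\sigma)+\Op(\sigma)^*)$. We have $\na\Op(\sigma)=\Lambda+\Op(\na_x\sigma)$ and $\na\Op(\sigma)^*=-\Lambda^*$. Therefore
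\[
\na\FC=\Lambda+O(\eta),\qquad\pa_t\FC=O(\eta).
\]
In particular $\FC$ maps $L^2$ to $H^1$, so \eqref{mass} may be tested with $\FC a$. This gives
\begin{equation}\label{e2}
\frac12\frac d{dt}(a,\FC a)=(j,\Lambda a)+O(\eta\|g\|^2+\|h\|\|g\|).
\end{equation}

Put
\[
E=\|g\|^2+(a,\FC a)=\|\Pi^\perp g\|^2+\|\Op(\Sigma^{1/2})a\|^2+O(\eta)\|a\|^2 .
\]
Since $\Op(\Sigma^{-1/2})\Op(\Sigma^{1/2})=1+O(\eta)$, we have $E\sim\|g\|^2$ for small $\eps$. Adding \eqref{e1} and \eqref{e2} yields $E'\le C\eta E+C\|h\|\sqrt E$. As $\eta t\le T$, Gronwall's lemma completes the proof.
\end{proof}

\section{Weighted theory}\label{wt}
Let $\tn f=\sup_t\|f(t)\|_l+\eta\int_0^{T/\eta}\|f\|_{l+1}dt$.

\begin{proposition}\label{lin}
Let $l\ge l_0$, where $l_0$ depends only on $\CK$ and $\CY$, and let $\eps$ be small. For $f_0\in X_l$ and $S\in L^1_tX_l$, the problem
\begin{equation}\label{linp}
(\pa_t+v\cdot\na_x)f=\LL f+S,\qquad f(0)=f_0,
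\end{equation}
has a unique solution in $C_tX_l\cap L^1_tX_{l+1}$, and
\[
\tn f\le C\Big(\|f_0\|_l+\int_0^{T/\eta}\|S\|_l\,dt\Big).
\]
The same holds on every shorter interval $[0,t]$.
\end{proposition}
\begin{proof}
We first work with $|\cdot|_l$ in place of $\|\cdot\|_l$.

\smallskip
\noindent\emph{Step 1: splitting of $\LL$.} Let $\nu=\int Ys_+(\rho M)(x+\om,v_*)\,dv_*d\om$, so that $\nu_0\jb v\le\nu\le C\jb v$. Let $\FK=\LL_0+\nu$ and $\sn(v)=\|f(\cdot,v)\|$. By \eqref{L0} and (Y2),
\[
\|\FK f(\cdot,v)\|\le C_0\big\{Q^+(\sn,\ga)(v)+\ga(v)\|\sn\|_{L^1_1}\big\}.
\]
The constants $\nu_0$ and $C_0$ do not depend on $l$. Put $\FK_R=\mathbf 1_{|v|\le R}\FK$ and write $\LL=-\nu+\FB+\FK_R$. Choose $l$ large, then $R$ large, then $\eps$ small. By \eqref{tail} and \eqref{LL0},
\begin{equation}\label{split}
|\FB f|_l\le\tfrac12\nu_0|f|_{l+1},\qquad |\FK_Rf|_l+\|M^{-1/2}\FK_Rf\|\le C|f|_l .
\end{equation}
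If $(\pa_t+v\cdot\na_x+\nu)f=S$, then Duhamel's formula for each fixed $v$ gives
\begin{equation}\label{damp}
|f(t)|_l+\nu_0\int_0^t|f|_{l+1}\le|f(0)|_l+\int_0^t|S|_l .
\end{equation}
Iteration based on \eqref{split} and \eqref{damp} shows that \eqref{linp} has a unique solution, and that
\begin{equation}\label{crude}
|f(t)|_l+\int_0^t|f|_{l+1}\le Ce^{Ct}\Big(|f_0|_l+\int_0^t|S|_l\Big).
\end{equation}
This step does not use the stability of the density.

\smallskip
\noindent\emph{Step 2: the uniform bound.} Consider the system
\begin{align*}
(\pa_t+v\cdot\na_x+\nu)f_1&=\FB f_1+\FE g+S,&f_1(0)&=f_0,\\
(\pa_t+v\cdot\na_x)g&=\FL g+M^{-1/2}\FK_Rf_1,&g(0)&=0 .
\end{align*}
Let $\de_1=|f_0|_l+\int_0^{T/\eta}|S|_l$. For given $g$, the first equation is solved as in Step 1. By \eqref{split}, \eqref{damp} and Lemma \ref{freeze},
\begin{equation}\label{f1}
|f_1(t)|_l+\frac{\nu_0}2\int_0^t|f_1|_{l+1}\le\de_1+C\eta\int_0^t\|g\| .
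\end{equation}
With this $f_1$, Proposition \ref{L2} gives a solution $\tilde g$ of the second equation, and
\[
\|\tilde g(t)\|\le C\int_0^t|f_1|_l\le C\de_1+C\eta\int_0^t\|g\| .
\]
So $g\mapsto\tilde g$ is an affine map of Volterra type. It has a fixed point, which satisfies $\|g(t)\|\le Ce^{CT}\de_1$. By the definition of $\FE$, the sum $f_1+\sqrt Mg$ solves \eqref{linp}, and hence equals $f$. Since $|\sqrt Mg|_{l+1}\le C\|g\|$, estimate \eqref{f1} gives
\begin{equation}\label{unif}
\sup_t|f|_l+\eta\int_0^{T/\eta}|f|_{l+1}\le C\de_1 .
\end{equation}

\smallskip
\noindent\emph{Step 3: derivatives.} In the commutator $[\pa_x^\al,\LL]$, at least one derivative falls on $F^a$, possibly inside $\CY$ or $D\CY$. By \eqref{slow}, (Y2) and \eqref{pov},
\[
|[\pa_x^\al,\LL]f|_l\le C\eta\sum_{|\al'|<|\al|}|\pa_x^{\al'}f|_{l+1}.
\]
The time integral of the right side is controlled by \eqref{unif} for the lower derivatives. We therefore apply \eqref{unif} to $\pa_x^\al f$, first for $|\al|=1$ and then for $|\al|=2$. To justify this, apply it to difference quotients. Their data and sources converge by dominated convergence, so the quotients converge in the norm of \eqref{unif}.
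\end{proof}

\section{Existence and hydrodynamic limits}\label{nl}
\begin{proposition}\label{stab}
For large $l$ there are $c,C>0$ such that the following holds for small $\eps$. If $F_0\ge0$ and
\[
\de_2:=\|F_0-F^a(0)\|_l+\int_0^{T/\eta}\|\mathcal R\|_l\,dt\le c\eta,
\]
then the Enskog equation has a unique solution on $[0,T/\eta]$. It is nonnegative, and $\tn{F-F^a}\le C\de_2$.
\end{proposition}
\begin{proof}
The remainder $f=F-F^a$ must solve \eqref{linp} with $S=\mathcal N(f)-\mathcal R$, where $\mathcal N(f)=Q[F^a+f]-Q[F^a]-\LL f$.

\smallskip
\noindent\emph{The nonlinear term.} Let $\tilde\rho=\rho_{F^a}+r$ with $\|r\|_{H^2}$ small. The derivatives $\na\tilde\rho$ and $\na^2\tilde\rho$ are bounded in $L^\infty+(L^2\cap L^4)$ and $L^\infty+L^2$, respectively. Apply the chain rule, then Minkowski's inequality for the measures $\bar m_{n,\om}$, then H\"older's inequality with $H^2\subset L^\infty\cap W^{1,4}$. This shows that $\CY(\om,\tilde\rho(x+\cdot))$ is bounded in $C^2_b+H^2$, and that for $n=1,2$
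\[
\big\|D^n\CY(\om,\tilde\rho(x+\cdot))[r_1(x+\cdot),\dots,r_n(x+\cdot)]\big\|_{H^2}\le C\prod_i\|r_i\|_{H^2},
\]
uniformly in $\om$. Multiplication by elements of $C_b^2+H^2$ is bounded on $H^2$. Hence \eqref{pov} gives, for small $\|\tilde f\|_l$,
\[
\|D^2Q[F^a+\tilde f](f,h)\|_l\le C\big(\|f\|_{l+1}\|h\|_l+\|f\|_l\|h\|_{l+1}+\|\tilde f\|_{l+1}\|f\|_l\|h\|_l\big).
\]
By Taylor's formula, for small $\tn f$ and $\tn h$,
\begin{equation}\label{quad}
\int_0^{T/\eta}\|\mathcal N(f)-\mathcal N(h)\|_l\,dt\le C\eta^{-1}(\tn f+\tn h)\tn{f-h}.
\end{equation}

\smallskip
\noindent\emph{Existence and uniqueness.} By Proposition \ref{lin} and \eqref{quad}, the iteration map is a contraction on a ball $\tn f\le c_1\eta$. If $c$ is small, its fixed point satisfies $\tn f\le C\de_2\le c_1\eta/2$. The norm of any other solution on $[0,t]$ is continuous in $t$. While this norm is at most $c_1\eta$, the two solutions coincide, so it is in fact at most $c_1\eta/2$. They therefore coincide on the whole interval.

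\smallskip
\noindent\emph{Positivity.} Write the equation as $(\pa_t+v\cdot\na_x+\nu_F)F=Q_Y^+(F,F)$, where $Q_Y^+$ is the gain term and $0<Y\le C$. Since $\int\jb v\sup_x|F-\rho M|\,dv$ is small, we have $\nu_F\ge\nu_0\jb v/2$. Let $\sn=\sup_xF_-$ and $H=\sup_x|F|$. Duhamel's formula and $F_0\ge0$ give
\[
\sn(t,v)\le C\int_0^te^{-\nu_0\jb v(t-\tau)/2}Q^+(\sn,H)(\tau,v)\,d\tau .
\]
This constant and $\|H\|_{L^1}$ are bounded independently of $l$. Integrate as in \eqref{damp} and use \eqref{pov}. For large $l$, the term $\|\sn\|_{L^1_{l+1}}$ is absorbed, and we are left with
\[
\|\sn(t)\|_{L^1_l}\le C_l\int_0^t\|H\|_{L^1_{l+1}}\|\sn\|_{L^1_l}\,d\tau .
\]
Since $\|H\|_{L^1_{l+1}}$ is integrable in time, Gronwall's lemma gives $\sn=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
Take $F^a$ from Proposition \ref{app}, with $N=4$ in the case of Theorem \ref{th1}. Parts (ii) and (iii) of that proposition give $\de_2\le\de+C\eps^N$. Proposition \ref{stab} then yields a unique solution, which is nonnegative, and
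\[
\int\jb v^l\sup_x|F-F^a|\,dv\le C\|F-F^a\|_l\le C(\de+\eps^N).
\]
In particular $|U_F-U_{F^a}|\le C(\de+\eps^N)$. Estimates \eqref{c1} and \eqref{c2} now follow from parts (i) and (iii). Estimate \eqref{c3} and the existence of nonnegative data follow from part (iv).
\end{proof}

\section{Instability beyond the threshold}\label{ins}
\begin{proof}[Proof of Theorem \ref{th3}]
The function $\Sigma$ is continuous and radial in $k$. We may therefore assume that $k=(2\pi/L,0,0)$ for some $L>0$, and that $\sigma=\sigma(\bar\rho,k)<-1$. We work in microscopic variables on the fixed torus of side $L$, with $F^a=\bar\rho\mu$.

\smallskip
\noindent\emph{Step 1: a growing mode.} By Lemma \ref{freeze}, the linearized equation for $f=\sqrt\mu\,h(t,v)e^{ik\cdot x}$ is
\[
\pa_th=\mathcal Ah+\sigma\langle h,e_0\rangle\mathcal Ae_0,\qquad \mathcal A=-ik\cdot v+\Pi^\perp\FA_k\Pi^\perp,\qquad e_0=\sqrt\mu .
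\]
Here $\FA_k$ is the restriction of $\FA$ to this Fourier mode, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2_v$. The operator $\mathcal A$ is a bounded perturbation of $-ik\cdot v-\tilde\nu$, and it is dissipative by \eqref{diss}. It therefore generates a contraction semigroup.

We claim that $\ker\mathcal A=\{0\}$. Suppose that $\mathcal Ah=0$, and write $\Pi^\perp h=\psi\sqrt\mu$. By \eqref{diss} we have $w=w'$, that is,
\[
\psi(v')-\psi(v)+e^{ik\cdot\om}\big(\psi(v_*')-\psi(v_*)\big)=0\quad\text{a.e.}
\]
Exchange $v$ and $v_*$, and combine the two identities. This gives $(1-e^{2ik\cdot\om})(\psi(v')-\psi(v))=0$. So $\psi$ is constant, and hence zero. Since $\mathcal Ae_0=-i(k\cdot v)e_0\ne0$, it follows that $h=0$.

For $\la>0$ let $\Psi(\la)=\la\langle(\la-\mathcal A)^{-1}e_0,e_0\rangle$. This function is continuous. It is real, because $h\mapsto\overline{h(-v)}$ commutes with $\mathcal A$ and fixes $e_0$. It tends to $1$ as $\la\to\infty$. By the mean ergodic theorem and the claim, it tends to $0$ as $\la\to0$. Since $1+1/\sigma\in(0,1)$, there is $\la>0$ with $\Psi(\la)=1+1/\sigma$. The function $h=(\la-\mathcal A)^{-1}\mathcal Ae_0$ then satisfies $\sigma\langle h,e_0\rangle=1$, so $e^{\la t}h$ solves the linearized equation.

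\smallskip
\noindent\emph{Step 2: nonlinear growth.} We adapt the argument of Henry \cite[Section 5.1]{He} so that the data are nonnegative. Repeat the proof of Proposition \ref{stab} on $[0,1]$, using \eqref{crude} in place of \eqref{unif}; here $\pa_x$ commutes with $\LL$. This shows that the time-one map of the perturbation is defined near $0$ in $X_l$, that it preserves the nonnegativity of $\bar\rho\mu+f$, and that it has the form $f\mapsto\FT f+O(\|f\|_l^2)$. By Step 1, the linear map $\FT$ has spectral radius $r>1$.

Fix $r_1\in(\sqrt r,r)$. Since $r_1^{-n}\|\FT^n\|\to\infty$, there are infinitely many $n$ such that
\[
\|\FT^j\|\le r_1^{j-n}\|\FT^n\|\quad\text{for all }j\le n .
\]
Every $f\in X_l$ is a difference of nonnegative functions of norm at most $C\|f\|_l$, as one sees by adding and subtracting $C\|f(\cdot,v)\|_{H^2}$. Hence there is $f_*\ge0$ with $\|f_*\|_l=1$ and $\|\FT^nf_*\|_l\ge c_0\|\FT^n\|$, where $c_0$ does not depend on $n$.

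Start from $f_0=\de f_*/\|\FT^n\|$, and let $f_j$ be the perturbation at time $j\le n$. Suppose that $\|f_i\|_l\le2\de r_1^{i-n}$ for all $i<j$. Since $r_1^2>r$,
\[
\|f_j-\FT^jf_0\|_l\le C\de^2\sum_{i<j}\|\FT^{j-1-i}\|\,r_1^{2(i-n)}\le C\de^2r_1^{2(j-n)} .
\]
For a small $\de$ independent of $n$, this closes the induction and gives $\|f_n\|_l\ge c_0\de/2$. On the other hand, $\|f_0\|_l\le\de r^{-n}$.

Finally, take $\eps=1/(n^2L)$ and $t_\eps=n\eps^m$. The solution is periodic on the torus of side $1/\eps$, and its norm \eqref{norm} is $(\eps L)^{-3/2}$ times its norm on one cell. Both assertions of the theorem follow.
\end{proof}

\end{document}
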